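\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Convexity and the Burnside process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Zhong showed that the Burnside process on binary $n$-tuples, started from all ones, is at total variation distance of order $4^{-l}$ from stationarity after $l$ steps, uniformly in $n$. They deduced this from a diagonalization by discrete Chebyshev polynomials. We give short, self-contained proofs of both results. The rate is obtained without diagonalizing: the law of the number of ones is a symmetric convex sequence, so its variance controls its distance from uniform. The constants improve, and the argument covers the Ewens deformation for every $\theta>0$.
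\end{abstract}

\section{Introduction}\label{S1}
Following one statistic along a Markov chain gives a lower bound on the distance to stationarity. A matching upper bound usually costs much more, often the whole spectrum. This paper treats an example where the law of the chain keeps a simple shape, and one statistic gives both bounds.

We begin with the chain and the results. Earlier work is discussed in Section \ref{S2.1}.

\subsection{The Burnside process}
The symmetric group $S_n$ acts on the set $\mathcal X=C_2^n$ of binary $n$-tuples by permuting coordinates. Write $|x|$ for the number of ones in $x$, $G_x$ for the stabilizer of $x$, and $\mathcal X_\sigma$ for the set of tuples fixed by $\sigma$. The Burnside process moves from $x$ to $y$ in two stages:
\begin{itemize}
\item Draw $\sigma$ uniformly from $G_x\cong S_{|x|}\times S_{n-|x|}$.
\item Give each cycle of $\sigma$ an independent fair label $0$ or $1$, and let $y_i$ be the label of the cycle through $i$.
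\end{itemize}
Its transition matrix and stationary distribution are
\begin{equation}\label{K}
K(x,y)=\frac1{|G_x|}\sum_{\sigma\in G_x\cap G_y}\frac1{|\mathcal X_\sigma|},
\qquad
\pi(x)=\frac1{(n+1)\binom n{|x|}}.
\end{equation}
Let $K_x^l=K^l(x,\cdot)$, and let $\|p-q\|=\frac12\sum_y|p(y)-q(y)|$ denote total variation distance.

\begin{theorem}\label{T1}
Let $n\ge2$ and $x_0=(1,\dots,1)$. For every $l\ge1$,
\[
\frac13\Big(\frac14\Big)^l\le\|K_{x_0}^l-\pi\|\le2\Big(\frac14\Big)^l.
\]
\end{theorem}

With constants $\frac14$ and $4$, this is the main theorem of Diaconis and Zhong \cite[Theorem 1.1]{DZ}. They derive it from the next result, \cite[Theorem 1.2]{DZ}. The number of ones is itself a Markov chain on $\{0,\dots,n\}$. Call its transition matrix $Q$. Let $u$ be the uniform distribution on $\{0,\dots,n\}$. Its orthogonal polynomials $T_0,\dots,T_n$, with $T_m$ of degree $m$, are the discrete Chebyshev polynomials.

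\begin{theorem}\label{T2}
For $0\le m\le n$ we have $QT_m=\beta_mT_m$, where $\beta_m=0$ for odd $m$ and
\[
\beta_{2k}=\binom{2k}{k}^2\Big/2^{4k}.
\]
\end{theorem}

Here both theorems come from one formula for the $m$th differences of $Qf$ (Lemma \ref{Diff}). Theorem \ref{T1} needs only $m=2$. That case shows that $Q$ preserves convexity, and that each step divides by four the excess of the second moment about $n/2$ over its stationary value. For a symmetric convex distribution, this excess is comparable to $n^2$ times the distance from uniform (Lemma \ref{Shape}).

\subsection{Hahn polynomials}
Weighting $\sigma$ by $\theta$ to the power of its number of cycles gives the twisted Burnside process of \cite{DZ}. Its eigenfunctions are Hahn polynomials. The sharp rate is stated in \cite[Theorem 5.2]{DZ} for $\theta\ge1$, a restriction caused by estimates of the eigenvalues. Our proof has no such estimates and gives the rate for all $\theta>0$.

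Section \ref{S2} reviews the literature and describes one step of the chain by two random coins. Section \ref{S3} proves Theorems \ref{T1} and \ref{T2}. Section \ref{S4} treats the twisted process.

\section{Background}\label{S2}
Section \ref{S2.1} compares our argument with earlier ones and records what it borrows. Sections \ref{S2.2} and \ref{S2.3} prove the facts about the chain that are used later.

\subsection{Earlier work}\label{S2.1}
The Burnside process is due to Jerrum \cite{J}. In the binary case, a coupling of Aldous \cite{AF} gives the bound $n2^{-l}$ from any start. Diaconis \cite{D} proved a geometric bound from $x_0$ that does not depend on $n$, and \cite{DZ} found the sharp rate.

The proof in \cite{DZ} has three stages. Cycle index identities and an induction on symmetric functions show that $Q$ does not raise degrees. A limit as $n\to\infty$ and the hypergeometric identities of Clausen and Gauss give the eigenvalues. Total variation is then bounded by the chi-square distance, a sum over the whole spectrum. Estimating this sum takes Stirling bounds and the norms and endpoint values of the $T_m$.

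More is known now. Diaconis, Lin and Ram \cite{DLR1,DLR2} diagonalize $K$ itself and bound the chi-square distance from other starts. For the rate from $x_0$ they quote \cite{DZ}. The two-coin description in Lemma \ref{Coins} appears in \cite{DLR2} and, for all $\theta$ and all alphabet sizes, in Feng and Paguyo \cite[Proposition 4.2]{FP1}. It identifies the chain with one of Crane's cut-and-paste processes \cite{Cr}. Feng and Paguyo use it to find the second eigenvalue $\lambda$. For binary tuples they bound the worst-case distance below by a multiple of $\lambda^l$ and above by $n\lambda^{l/2}$. In \cite[Theorem 1.2]{FP2} they show that convergence from $x_0$ is uniform in $n$ for every $\theta$, without giving a rate.

Our proof of Theorem \ref{T2} is closest to \cite[Section 6]{DZ}. There Cannings' triangularity argument \cite{Can} is applied to a limiting chain on $[0,1]$, and the eigenvalues appear as moments of a difference of two beta variables. Lemma \ref{Diff}, which resembles the classical formula for derivatives of Bernstein polynomials \cite{Lor}, lets that argument run at finite $n$. A known property of the arcsine law (see \cite{AG}) then replaces the hypergeometric identities.

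The main new point is the proof of Theorem \ref{T1}. It dispenses with all three stages above, including the chi-square estimate, which remains to be done however quickly one diagonalizes. Combining one eigenfunction with an order property is an idea found in \cite{DKS,KM}. The coupling bounds there divide by the smallest increment of the eigenfunction, which here would cost a power of $n$. Lemma \ref{Shape} avoids this loss. It rests on the familiar fact, going back to Khintchine, that a symmetric unimodal law is a mixture of uniform laws on centered intervals.

\subsection{The orbit chain}\label{S2.2}
Permuting the coordinates of $x$ and $y$ in the same way leaves $K(x,y)$ unchanged. Hence $Q(i,j)=\sum_{|y|=j}K(x,y)$ is the same for all $x$ with $|x|=i$. Also $K_{x_0}^l$ is constant on orbits, as is $\pi$, so
\begin{equation}\label{Lump}
\|K_{x_0}^l-\pi\|=\|p_l-u\|,\qquad\text{where }p_l(j)=Q^l(n,j).
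\end{equation}
By \eqref{K}, $|G_x|K(x,y)$ is symmetric in $x$ and $y$. Its sum over $|x|=i$ and $|y|=j$ is $n!\,Q(i,j)$. Thus $Q$ is a symmetric matrix, and $u$ is stationary. A tuple and its complement have the same stabilizer, and the labels are fair, so
\begin{equation}\label{Flip}
Q(n-i,j)=Q(i,j)=Q(i,n-j).
\end{equation}

For a function $f$ on $\{0,\dots,n\}$, put $Qf(i)=\sum_jQ(i,j)f(j)$ and $\Delta f(j)=f(j+1)-f(j)$. Then $\Delta^mf$ is defined on $\{0,\dots,n-m\}$. It vanishes exactly when $f$ is a polynomial of degree less than $m$. Call $f$ \emph{convex} if $\Delta^2f\ge0$. We write $\E_pf$ for the mean of $f$ under a distribution $p$.

\subsection{Two random coins}\label{S2.3}
Let $(a)_r=a(a+1)\cdots(a+r-1)$. Let $U$ and $V$ be independent with the arcsine law $\mathrm{Beta}(\frac12,\frac12)$, which is the law of the squared cosine of a uniform angle. Each has variance $\frac18$.

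\begin{lemma}\label{Coins}
A step from $x$ can be generated as follows. Draw $U$ and $V$. Then, independently for each $i$, set $y_i=1$ with probability $V$ if $x_i=1$, and with probability $U$ if $x_i=0$.
\end{lemma}

\begin{proof}
The ones and the zeros of $x$ are treated independently, so consider one of these two blocks. Build its uniform permutation by the Chinese restaurant construction \cite[Section 3.1]{Pit}: point $r+1$ either opens a new cycle or is inserted just after one of the $r$ earlier points, each option having probability $1/(r+1)$. Label each cycle when it opens. If $s$ of the first $r$ points carry a given label, the next point receives that label with probability $(s+\frac12)/(r+1)$. So a given word with $a$ ones and $b$ zeros has probability
\[
\frac{(\frac12)_a(\frac12)_b}{(a+b)!}=\E\big[V^a(1-V)^b\big],
\]
by the beta integral.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}
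Both proofs start from the following lemma, and neither uses the other.

\begin{lemma}\label{Diff}
Let $f$ be a function on $\{0,\dots,n\}$. For $0\le m\le n$ and $0\le j\le n-m$,
\begin{equation}\label{Key}
\Delta^m(Qf)(j)=\E\big[(V-U)^m\,\Delta^mf(Y)\big],
\end{equation}
where $Y$ counts the heads in $j$ tosses of a $V$-coin and $n-m-j$ tosses of a $U$-coin.
\end{lemma}

\begin{proof}
Since $(1+t\Delta)f(s)=(1-t)f(s)+tf(s+1)$, the operator $1+t\Delta$ averages over one toss of a $t$-coin. Put $A=1+V\Delta$ and $B=1+U\Delta$. Lemma \ref{Coins} says that
\[
Qf(j)=\E\big[A^jB^{n-j}f(0)\big].
\]
The operators $A$ and $B$ commute, so taking a difference in $j$ replaces one factor $B$ by $A-B=(V-U)\Delta$. After $m$ differences we have $\E[(V-U)^mA^jB^{n-m-j}\Delta^mf(0)]$, which is \eqref{Key}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Eigenfunctions]
Define $\beta_m=\E[(V-U)^m]$. If $f$ has degree $m$, then $\Delta^mf$ is constant, and \eqref{Key} gives $\Delta^m(Qf-\beta_mf)=0$. So $Q$ does not raise degrees, and $g=(Q-\beta_m)T_m$ has degree less than $m$. The same is then true of $(Q-\beta_m)g$. Since $Q$ is self-adjoint on $L^2(u)$,
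\[
\langle g,g\rangle=\langle T_m,(Q-\beta_m)g\rangle=0.
\]
Thus $QT_m=\beta_mT_m$.
\end{proof}

\begin{proof}[Eigenvalues]
Let $\phi$ and $\psi$ be independent uniform angles modulo $2\pi$. Then $\phi-\psi$ and $2\psi$ are independent and uniform, and hence so are $\phi-\psi$ and $\phi+\psi$. We may therefore take
\[
V-U=\cos^2(\phi-\psi)-\cos^2(\phi+\psi)=\sin2\phi\,\sin2\psi.
\]
This gives $\beta_m=(\E\sin^m\phi)^2$. The mean of $\sin^m\phi$ is $0$ for odd $m$ and $\binom{2k}k/2^{2k}$ for $m=2k$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Put $z(j)=(j-n/2)^2$. Recall that the uniform law on $r$ consecutive integers has variance $(r^2-1)/12$.

\begin{lemma}\label{Shape}
Let $p$ be a probability distribution on $\{0,\dots,n\}$ such that $p(j)$ is a nondecreasing function of $z(j)$. Then
\[
\frac{(n+1)^2}{12}\,\|p-u\|\le\E_pz-\E_uz\le\frac{n^2}4\,\|p-u\|.
\]
\end{lemma}

\begin{proof}
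The second inequality holds because $0\le z\le n^2/4$. For the first, slice the graph of $(\max p)-p$ horizontally. This gives $(\max p)-p=\sum_Iw_Iu_I$, where $w_I\ge0$, each $I$ is an interval of integers centered at $n/2$, and $u_I$ is uniform on $I$. Put $N=n+1$. Comparing total masses gives $N\max p=1+\sum_Iw_I$, so
\[
p-u=\sum_Iw_I(u-u_I).
\]
If $I$ has $r$ points, then $\|u-u_I\|=1-r/N$ and
\[
\E_uz-\E_{u_I}z=\frac{N^2-r^2}{12}\ge\frac{N^2}{12}\,\|u-u_I\|.
\]
Multiply by $w_I$, add, and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use \eqref{Key} with $m=2$ twice.

First, $Q$ preserves convexity, because $(V-U)^2\ge0$. The function $\delta_n=(0,\dots,0,1)$ is convex, and $p_l=Q^l\delta_n$ because $Q$ is symmetric. So $p_l$ is convex. For $l\ge1$, \eqref{Flip} gives $p_l(j)=p_l(n-j)$. Hence $p_l(i)\le p_l(j)$ whenever $i$ lies between $j$ and $n-j$, and Lemma \ref{Shape} applies to $p_l$.

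Second, $\Delta^2z$ is constant and $\E[(V-U)^2]=\frac14$, so $Qz-\frac14z$ is affine. By \eqref{Flip} it is unchanged by $j\mapsto n-j$, so it is constant. Since $u$ is stationary, each step divides $\E_{p_l}z-\E_uz$ by four. Therefore
\[
\E_{p_l}z-\E_uz=\Big(\frac{n^2}4-\frac{n(n+2)}{12}\Big)4^{-l}=\frac{n(n-1)}6\,4^{-l}.
\]
Lemma \ref{Shape} and \eqref{Lump} now give
\[
\frac{2(n-1)}{3n}\,4^{-l}\le\|K_{x_0}^l-\pi\|\le\frac{2n(n-1)}{(n+1)^2}\,4^{-l}.
\]
For $n\ge2$ the first coefficient is at least $\frac13$ and the second is at most $2$.
\end{proof}

\begin{remark}
The constant $\frac13$ is best possible. For $n=2$, $z$ is the indicator of $\{0,2\}$ and the lower bound is an equality.
\end{remark}

\section{The twisted Burnside process and Hahn polynomials}\label{S4}
Fix $\theta>0$. In the first stage of a step, now draw $\sigma\in G_x$ with probability proportional to $\theta^{c(\sigma)}$, where $c(\sigma)$ counts cycles. We keep the letters $K$, $\pi$, $Q$ and $p_l$ for this chain.

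In the proof of Lemma \ref{Coins}, the option of opening a new cycle now has weight $\theta$, and each insertion has weight $1$. A word with $a$ ones and $b$ zeros then has probability $(\frac\theta2)_a(\frac\theta2)_b/(\theta)_{a+b}$. So Lemmas \ref{Coins} and \ref{Diff} hold with $U$ and $V$ independent $\mathrm{Beta}(\frac\theta2,\frac\theta2)$ variables. Moreover, if $n_{ab}$ counts the $i$ with $(x_i,y_i)=(a,b)$, then
\[
(\theta)_{|x|}(\theta)_{n-|x|}K(x,y)=\prod_{a,b\in\{0,1\}}(\theta/2)_{n_{ab}},
\]
which is symmetric in $x$ and $y$. Hence $\pi(x)\propto(\theta)_{|x|}(\theta)_{n-|x|}$, and $Q$ is reversible for the beta-binomial law
\[
\nu(j)=\binom nj\frac{(\theta)_j(\theta)_{n-j}}{(2\theta)_n}.
\]
This is the $\mathrm{Binomial}(n,P)$ law mixed over $P\sim\mathrm{Beta}(\theta,\theta)$. Equation \eqref{Flip} still holds, and so does \eqref{Lump} with $\nu$ in place of $u$.

The orthogonal polynomials for $\nu$ are the Hahn polynomials \cite{KMc}
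\[
H_m(j)=\sum_{r=0}^m\frac{(-m)_r(m+2\theta-1)_r(-j)_r}{(\theta)_r(-n)_r\,r!},\qquad0\le m\le n.
\]
The first theorem below is \cite[Theorem 5.1]{DZ}. The second extends \cite[Theorem 5.2]{DZ} to all $\theta>0$, with explicit constants. For proofs and other approaches, \cite{DZ} refers to separate work of Zhong, which we have not seen.

\begin{theorem}\label{T3}
For $\theta>0$ and $0\le m\le n$ we have $QH_m=\beta_mH_m$, where
\[
\beta_m=\E[(V-U)^m]={}_3F_2\big(-m,\,m+2\theta-1,\,\tfrac\theta2;\,\theta,\,\theta\,\big|\,1\big).
\]
This is zero for odd $m$ and positive for even $m$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\theta>0$ and $\lambda=\frac1{2(1+\theta)}$. For all $n\ge2$ and $l\ge1$,
\[
\frac{\theta}{2\theta+1}\,\lambda^l\le\|K_{x_0}^l-\pi\|\le(2\theta+1)(2\theta+3)\,\lambda^l.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
The eigenfunction argument for Theorem \ref{T2}, read in $L^2(\nu)$, gives $QH_m=\beta_mH_m$ with $\beta_m=\E[(V-U)^m]$. The last assertion holds because $V-U$ is symmetric and nondegenerate. Evaluating at $j=0$ gives $\beta_m=\E H_m(Y)$, where $Y$ is $\mathrm{Binomial}(n,U)$ given $U$. Substituting $\E[(-Y)_r]/(-n)_r=\E[U^r]=(\frac\theta2)_r/(\theta)_r$ yields the stated series.
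\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $Z(j)=(2j/n-1)^2\in[0,1]$. Under $\nu$,
\[
\E[Z\mid P]=\tfrac1n+\big(1-\tfrac1n\big)W,\qquad W=(2P-1)^2\sim\mathrm{Beta}(\tfrac12,\theta).
\]
The mean and variance of $W$ give
\[
1-\E_\nu Z=\Big(1-\frac1n\Big)\frac{2\theta}{2\theta+1}=:d,
\]
\[
\Var_\nu Z\ge\Big(1-\frac1n\Big)^2\frac{4\theta}{(2\theta+1)^2(2\theta+3)}=:v.
\]
Since $\E[(V-U)^2]=\lambda$, the function $QZ-\lambda Z$ is constant, as in the proof of Theorem \ref{T1}. Thus $\E_{p_l}Z-\E_\nu Z=d\lambda^l$, and so $\|p_l-\nu\|\ge d\lambda^l$. This gives the lower bound, because $1-\frac1n\ge\frac12$.

By reversibility, $h=p_l/\nu$ equals $Q^l\delta_n/\nu(n)$. It is convex and symmetric about $n/2$, hence a nondecreasing function of $Z$. Slice $(\max h)-h$, multiply by $\nu$ and compare masses, as in Lemma \ref{Shape}. The result is
\[
p_l-\nu=\sum_Iw_I(\nu-\nu_I),\qquad w_I\ge0,
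\]
where each $I$ is a nonempty proper subset of the form $\{Z\le s\}$ with $s\in[0,1]$, and $\nu_I$ is $\nu$ conditioned on $I$. We have $\|\nu-\nu_I\|=\nu(I^c)$, so
\begin{align*}
\frac{\E_\nu Z-\E_{\nu_I}Z}{\|\nu-\nu_I\|}
&=\E_{\nu_{I^c}}Z-\E_{\nu_I}Z
=\E_{\nu_{I^c}}|Z-s|+\E_{\nu_I}|Z-s|\\
&\ge\E_\nu|Z-s|\ge\E_\nu[(Z-s)^2]\ge v.
\end{align*}
The triangle inequality now gives
\[
\|p_l-\nu\|\le\frac dv\,\lambda^l=\frac{n}{2(n-1)}(2\theta+1)(2\theta+3)\,\lambda^l,
\]
and $n\le2(n-1)$ finishes the proof.
\end{proof}

\end{document}
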